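\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{\textsc{Theorem}}
\newtheorem{lemma}{\textsc{Lemma}}[section]
\newtheorem{prop}[lemma]{\textsc{Proposition}}
\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\Cc{\mathcal C}
\newcommand\Oo{\mathcal O}
\newcommand\Rr{\mathcal R}
\newcommand\T{\mathcal T}
\newcommand\Ll{\mathcal L}
\newcommand\W{\mathcal W}
\title{Overlapping chains in the divisor graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Two graphs on the positive integers up to $x$ are considered here. In the divisor graph $\Rr_f$, two integers are adjacent when one divides the other. In the larger graph $\Rr_g^x$, the integers $a$ and $b$ are adjacent when their least common multiple $[a,b]$ is at most $x$. A \emph{chain} is a simple path. We write $f(x)$ and $g(x)$ for the largest number of vertices in a chain of $\Rr_f$ and of $\Rr_g^x$.

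The subject goes back to Erd\H os, Freud and Hegyv\'ari \cite{EFH}. After work of Pomerance \cite{Pom}, Pollington \cite{Pol} and Tenenbaum \cite{Ten}, Saias \cite{Sai2} proved that $f(x)\asymp g(x)\asymp x/\log x$. Erd\H os then asked how many integers can be reached with $y$ chains. For disjoint chains, the order of magnitude is found in \cite{Sai6}. Our subject is the other half of the question, in which the chains may overlap. Let $f(x,y)$ and $g(x,y)$ be the largest size of a union of $y$ chains in the two graphs. Saias showed (see formula (1.2) of \cite{Sai6} and the reference given there) that
\begin{equation}\label{order}
f(x,y)\asymp g(x,y)\asymp x\,\frac{\log 2y}{\log 2x}\qquad(x\ge y\ge1).
\end{equation}
At the end of the range, let $\phi(x)$ and $\gamma(x)$ be the least number of chains of $\Rr_f$ and of $\Rr_g^x$ that cover all the integers up to $x$. Erd\H os and Saias \cite{ES} introduced these numbers in 1995 and found their order of magnitude, $x/\log x$. For partitions of the divisor graph into chains, an asymptotic formula $cx$ is known from Mazet \cite{Maz}, Chadozeau \cite{Cha} and McNew \cite{McN}, with $0.19<c<0.22$. We know of no asymptotic formula for overlapping chains.

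We give asymptotic formulas for $\phi(x)$ and $\gamma(x)$, and for $f(x,y)$ and $g(x,y)$ whenever $y\to\infty$. We also determine which integers an optimal family of $y$ chains contains. Throughout, write
\[
n=q_1q_2\cdots q_k,\qquad q_1\le\dots\le q_k\ \text{ prime},\qquad n_j=q_1\cdots q_j,\quad n_0=1,
\]
and put
\[
E(n)=\prod_{j=1}^k\max\Big(1,\frac{q_j}{n_{j-1}}\Big),\qquad N(x,y)=|\{n\le x:E(n)\le y\}|.
\]

\begin{theorem}\label{T1}
Let $x\ge y\ge3$, with $y$ an integer, and put $\Delta=x(\log\log y)^2/\log x$.
\begin{enumerate}
\item[(i)] There are $y$ chains of $\Rr_f$ whose union contains all but $O(\Delta)$ of the integers $n\le x$ with $E(n)\le y$.
\item[(ii)] Any union of $y$ chains of $\Rr_g^x$ contains $O(\Delta)$ integers with $E(n)>y$.
\end{enumerate}
Hence $f(x,y)$ and $g(x,y)$ both equal $N(x,y)+O(\Delta)$, and the union of any optimal family differs from $\{n\le x:E(n)\le y\}$ in $O(\Delta)$ elements. The implied constants are absolute.
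\end{theorem}

Let $V_1\ge V_2\ge\cdots$ have the Poisson--Dirichlet law with parameter $1$. Put
\[
Z=\sum_{j\ge1}\max\Big(0,\ V_j-\sum_{i>j}V_i\Big),\qquad h(\theta)=\mathbb P(Z\le\theta).
\]
Euler's constant is denoted by $\gamma_0$.

\begin{theorem}\label{T2}
As $y\to\infty$, uniformly for $x\ge y$,
\[
f(x,y)\sim g(x,y)\sim x\,h\Big(\frac{\log y}{\log x}\Big).
\]
The function $h$ is continuous, and $h(\theta)\sim K\theta$ as $\theta\to0^+$, where
\[
K=\frac1{e^{\gamma_0}-1}\Big(e^{\gamma_0}-\mathbb E\int_0^1\frac{s\,ds}{Z+s(1-Z)}\Big),\qquad 1\le K<1.65 .
\]
\end{theorem}

\begin{theorem}\label{T3}
As $x\to\infty$,
\[
\phi(x)\sim\frac{6229}{20160}\,\frac{x}{\log x}\qquad\text{and}\qquad
\gamma(x)\sim\frac{247}{800}\,\frac{x}{\log x}.
\]
\end{theorem}

The right side of \eqref{order} is also the order of the number of integers up to $x$ with $y$-dense divisors, that is, with $\max_j q_j/n_{j-1}\le y$. One might therefore expect $y$ chains to cover those integers. Theorem~\ref{T1} shows that the maximum must be replaced by a product, and this changes the main term. When $y\to\infty$ and $y=x^{o(1)}$, the constant for dense divisors is $1/(1-e^{-\gamma_0})=2.28\ldots$, which exceeds $K$. Note also that the two graphs behave alike in Theorem~\ref{T2} but not in Theorem~\ref{T3}, where the constants are $0.30897\ldots$ and $0.30875$. For bounded $y$, Theorem~\ref{T1} adds nothing to \eqref{order}.

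Sections 2 to 6 prove Theorems~\ref{T1} and~\ref{T2}. Sections 7 and 8 prove Theorem~\ref{T3} and can be read on their own.

\section{The Schinzel--Szekeres sets and the function $E(n)$}

The letters $p$ and $q$ denote primes. The least and greatest prime factors of $n$ are $P^-(n)$ and $P(n)$, with $P^-(1)=\infty$ and $P(1)=1$. We call the $n_j$ the \emph{prefixes} of $n$. Observe that $E(n_j)$ is nondecreasing in $j$ and that $E(n)\le n$.

The function of Schinzel and Szekeres \cite{SS} is $S(n)=n\max_jq_j/n_{j-1}$, with $S(1)=1$. We say that $n$ is \emph{$t$-dense} if $S(n)\le tn$. Thus $E(n)\le t$ implies that $n$ is $t$-dense. Let $\A(x)=\{n:S(n)\le x\}$, and let $\B(x)$ be the set of minimal elements, for divisibility, among the integers up to $x$ outside $\A(x)$. The following facts can be found in \cite[\S2]{Sai6}.

\begin{lemma}\label{AB}
Every divisor of an element of $\A(x)$ lies in $\A(x)$. Every $n\le x$ outside $\A(x)$ has exactly one divisor in $\B(x)$. If $b\in\B(x)$, then $x/b<P^-(b)$, and $[b,b']>x$ for every other $b'\in\B(x)$.
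\end{lemma}

Let $D(x,t,z)$ count the $t$-dense integers $n\le x$ with $P^-(n)>z$. Part (i) below is due to Saias \cite[Lemme 5]{Sai2}, in the form given in \cite[Lemma 6]{Wei}. Part (ii) is due to Weingartner \cite[Theorem 8]{Wei}.

\begin{lemma}\label{dense}
\textup{(i)} For $x\ge1$ and $t\ge z\ge3/2$,
\[
D(x,t,z)-1\ll\frac{x\log t}{\log(xt)\log z}.
\]
\textup{(ii)} For $\sqrt x\ge t\ge z\ge3/2$,
\[
D(x,t,z)-1=\frac{x\,(\log(t/z)+O(1))}{(1-e^{-\gamma_0})\log(xt)}\prod_{p\le z}\Big(1-\frac1p\Big)\Big\{1+O\Big(\frac1{\log x}+\frac{\log^2t}{\log^2x}\Big)\Big\}.
\]
\end{lemma}

We record two consequences of (i). The first is
\begin{equation}\label{recip}
\sum_{\substack{U<a\le2U\\ a\ t\text{-dense}}}\frac1a\ll\frac{\log t}{\log(Ut)}\qquad(U\ge1,\ t\ge2).
\end{equation}
For the second, an element of $\A(x)$ in $(x/2w,x/w]$ is $2w$-dense. Summing over $w=2^iv$ gives
\begin{equation}\label{small}
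|\{a\in\A(x):1<a\le x/v,\ P^-(a)>z\}|\ll\frac{x\log v}{v\log x\log z}\qquad(x\ge2,\ v\ge z\ge3/2).
\end{equation}

\begin{lemma}\label{gaps}
For $n\ge2$ and $L\ge1$, the number of $j$ with $Lq_j>n_{j-1}$ is $O(\log L+\log\log3n)$.
\end{lemma}

\begin{proof}
Only $O(1+\log L)$ indices have $n_{j-1}<2L^2$. For each of the other indices in question, $n_{j-1}\ge2$ and $n_j>n_{j-1}^{3/2}$.
\end{proof}

\begin{lemma}\label{psi}
Let $\psi(a)=a^2/E(a)$. Then $\sum_{U\le\psi(a)<2U}1/a\ll1$ for all $U>0$.
\end{lemma}

\begin{proof}
Since $a\le\psi(a)\le a^2$, we may assume $U\ge2$. The quantity $n/E(n)=\prod_j\min(q_j,n_{j-1})$ does not decrease when one prime factor of $n$ is replaced by a larger prime. So $\psi(mp)/p$ is nondecreasing in $p$. For each $m$, the primes with $U\le\psi(mp)<2U$ therefore lie in an interval $[P,2P)$. With $\Lambda$ the von Mangoldt function, it follows that
\[
\frac{\log U}2\sum_{U\le\psi(a)<2U}\frac1a\le\sum_{U\le\psi(a)<2U}\frac{\log a}a
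=\sum_{m<2U}\frac1m\sum_{d:\ U\le\psi(md)<2U}\frac{\Lambda(d)}d\ll\log U.\qedhere
\]
\end{proof}

The two halves of Theorem~\ref{T1} will first be proved for slightly altered versions of $E$. The next lemma shows that the alterations affect few integers. Fix $C\ge1$ and put $R(a)=\exp(C(\log\log ay)^2)$. Call $n$ \emph{$C$-critical} if it is $y^2$-dense and, for some $j$, the numbers $a=n_{j-1}$ and $q=q_j$ satisfy
\begin{equation}\label{crit}
q\ge\frac a{R(a)},\qquad \frac y{R(a)}\le\frac{E(a)q}a\le yR(a).
\end{equation}

\begin{lemma}\label{critical}
For real $x\ge y\ge y_0(C)$, the number of $C$-critical integers up to $x$ is $O_C(\Delta)$.
\end{lemma}

\begin{proof}
Write $n=aqb$. By \eqref{crit} and $E(a)\le a$, we have $q\ge\max(a,y)/R(a)\ge(ay)^{1/3}$. For given $a$, the prime $q$ lies in an interval whose endpoints have ratio $R(a)^2$. Mertens' estimate then gives $\sum_q1/q\ll(\log\log ay)^2/\log(ay)$.

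Suppose first that $b>1$. Then $P^-(b)\ge q$, and $b$ is $t$-dense with $t=y^2aq\le q^7$. By Lemma~\ref{dense}(i) there are $O(x/(aq\log x))$ choices of $b$. Since $a$ is $y^2$-dense, \eqref{recip} bounds the total by
\[
\frac x{\log x}\sum_a\frac{(\log\log ay)^2}{a\log(ay)}\ll\frac x{\log x}\sum_{i\ge0}\frac{\log y\,\log^2(i+\log y)}{(i+\log y)^2}\ll\Delta .
\]

Now let $b=1$. We may assume $n=aq>x/\log x$. Since $a\le q^3$, we have $a\le x^{3/4}$, so each $a$ gives $O(x/(a\log x))$ integers. It remains to show that $\sum1/a\ll(\log\log y)^2$. Put $\ell=(\log\log x)^2$. By \eqref{crit},
\[
\psi(a)=(x/y)e^{O(\ell)},\qquad 1\le E(a)\le ye^{O(\ell)}.
\]
If $\log y>\sqrt{\log x}$, Lemma~\ref{psi} gives $\sum1/a\ll\ell\ll(\log\log y)^2$. Otherwise $a=\sqrt x\,e^{O(\sqrt{\log x})}$, and \eqref{recip} gives $\sum1/a\ll\log y/\sqrt{\log x}\le1$.
\end{proof}

\section{Components}

As in \cite{Sai2} and \cite{Sai6}, a \emph{component} of a chain of $\Rr_g^x$ is a maximal run of consecutive terms outside $\A(x)$. The version of $E$ suited to components is
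\[
E_x(n)=\prod_{j=1}^k\max\Big(1,\frac nx\cdot\frac{q_j}{n_{j-1}}\Big)=\prod_{j=1}^k\max\Big(1,\frac{q_j^2q_{j+1}\cdots q_k}x\Big)\qquad(n\le x).
\]
It equals $1$ on $\A(x)$, and $S(n)\le xE_x(n)$.

\begin{lemma}\label{comp}
Let $\Oo$ be a component of a chain of $\Rr_g^x$.
\begin{enumerate}
\item[(i)] We have $\Oo=b\,\Oo'$, where $b=b(\Oo)\in\B(x)$ and $\Oo'$ is a chain of $\Rr_g^{x/b}$.
\item[(ii)] If the term $e$ immediately precedes $\Oo$, then $e\in\A(x)$ and $e=dm$, where $d$ is a proper divisor of $b$ and $m\le x/b$. In particular $P^-(b)\le x/e$.
\item[(iii)] For $m\le x/b$ we have $E_x(bm)=E_{x/b}(m)\,bP^-(b)/x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma~\ref{AB}; it is Lemme 3.1 of \cite{Sai6}. For (ii), we have $b\nmid e$ and $[e,b]\le x$. Take $d=\gcd(e,b)$ and $m=[e,b]/b$. For (iii), all prime factors of $m$ are smaller than $P^-(b)$, and together they contribute $E_{x/b}(m)$. The prime $P^-(b)$ contributes $bP^-(b)/x$. The other factors equal $1$, because $b/P^-(b)\in\A(x)$.
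\end{proof}

\section{Lower bound for $f(x,y)$}

We construct a random chain that contains $n$ with probability roughly $1/E(n)$, and take $y$ independent copies. Grouping integers by their large prime factors, and joining the groups by small connectors, is the idea behind the constructions of \cite{EFH}, \cite{Ten} and \cite{Sai5}. Here we first build a walk that repeats each vertex boundedly often. Powers of $2$ then remove the repetitions.

\subsection*{a) From a tree to a chain}

Put $H=2^{16}$, and let $\ell_1<\ell_2<\cdots$ be the odd primes. The odd integers form a tree with root $1$, in which the parent of $v>1$ is $v/P^-(v)$. Call $n$ \emph{admissible} for $x$ if $x/2<n\le x$ and $n$ has at least two prime factors, with $3H<q_1<q_2$. Its \emph{ports} are $n/q_1$ and $n/q_2$. The first is the parent of $n$, and both are children of $n/(q_1q_2)$.

\begin{lemma}\label{tour}
Let $\T$ be a finite subtree containing $1$. Suppose that, whenever $c_1>\dots>c_r$ are the children in $\T$ of a vertex, $c_i\ell_i\le x/H$ for all $i$. Let $\Ll$ be a set of admissible integers with parents in $\T$, no two of which share a port. Then some chain of $\Rr_f$ contains $\Ll$.
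\end{lemma}

\begin{proof}
Assume $\Ll\ne\emptyset$. If $c\in\T$ is the parent of an element of $\Ll$, that element is unique. Denote its other port by $c^*$, so that $c^*<c$. For $m\in\T$ we define a sequence $\W(m)$ that begins and ends with $m$. If $m$ has no child in $\T$, it is the single term $m$. Otherwise it is
\[
m,\ \W(c_1),\ c_1^*,\ m\ell_1,\ \W(c_2),\ c_2^*,\ m\ell_2,\ \dots,\ \W(c_r),\ c_r^*,\ m\ell_r,\ m,
\]
where undefined terms $c_i^*$ are omitted. Since $\ell_r\le c_1/m\le P^-(m)$, the integer $m\ell_i$ has parent $m$, so it determines $m$ and $i$. An integer $v$ therefore occurs at most four times in $\W(1)$: twice as an end of $\W(v)$, once as some $c^*$, and once as some $m\ell_i$.

Call the displayed steps from $c_i$ to $c_i^*$ \emph{special}. Every other step goes from $m\alpha$ to $m\beta$, where $\alpha$ and $\beta$ are $1$ or primes at most $P^-(m)$. Label this step with $w=m\alpha\beta$. In each case $w\le c_i\ell_i\le x/H$ for some $i$. A step labelled $w$ starts from $w/\beta$, and $\beta$ is $1$ or one of the two smallest prime factors of $w$. So each label occurs at most $12$ times.

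Replace the $i$-th occurrence of each term $v$ by $2^iv$. In the $i$-th step labelled $w$, insert $2^{4+i}w$, which is a multiple of both its neighbours. In the special step from $c$ to $c^*$, insert the three odd terms $c,n,c^*$, where $n\in\Ll$ has these ports. All terms are now at most $x$, and of two consecutive terms one divides the other. The even terms are distinct by construction. The odd terms are the ports, which are distinct and at most $x/H$, and the elements of $\Ll$, which exceed $x/2$.
\end{proof}

\subsection*{b) A random chain}

\begin{prop}\label{random}
There is an absolute constant $C_0$ with the following property. For every $x\ge1$ there is a random chain $\Cc(x)$ of $\Rr_f$ such that, for every admissible $n$,
\[
\mathbb P(n\in\Cc(x))\ge\frac12\prod_{j=1}^k\min\Big(1,\frac{n_{j-1}}{C_0\,q_j\log^3(2n_j)}\Big).
\]
\end{prop}

\begin{proof}
Mark the odd integers $v\in(1,x]$ independently. If $v=mp$ has parent $m$, and $X=x/m$, mark $v$ with probability
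\[
\min\Big(1,\frac X{C_0\,p^2\log^3X}\Big).
\]
Say that $v$ is \emph{kept} if it is marked and $v\ell_i\le x/H$, where $v$ is the $i$-th largest marked child of $m$. Let $\T$ be the largest subtree containing $1$ whose other vertices are all kept. A \emph{candidate} is a marked admissible integer whose parent is marked. Let $\Ll$ be the set of candidates that have their parent in $\T$ and share no port with another candidate. Lemma~\ref{tour} supplies a chain $\Cc(x)$ containing $\Ll$.

Fix an admissible $n$ and put $v_j=n/n_{j-1}$ for $1\le j\le k$. For $v=v_j$ we have $p=q_j$ and $n_j\le X\le2n_j$. So the probability that all the $v_j$ are marked is at least the product in the statement. We condition on this event. Then $n$ can fail to lie in $\Ll$ in two ways.

The first is that some $v_j=mp$ with $j\ge2$ is not kept. Let $I$ be the number of odd primes up to $x/(Hv_j)$. Since $x/v_j\ge q_1>3H$, we have $I\gg X/(p\log X)$. Failure requires at least $I$ marked children of $m$ larger than $v_j$. None of these children is a $v_i$, so the expected number marked is at most $X/(C_0p\log^3X)$. By Markov's inequality and $X\ge3^j$, failure has probability $O(1/(C_0j^2))$.

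The second is that another candidate $n'$ shares a port with $n$. Put $m=n/(q_1q_2)$ and $X=x/m$. Then $n'=mss'$, where $s\in\{q_1,q_2\}$ and $s'\ne s$ is a prime with $s'\le P^-(m)$ and $X/2s<s'\le X/s$. The integer $n'$ is not a $v_i$. If $s'<s$, it is marked with probability at most $2/(C_0s')$. If $s'>s$, its parent $ms'$ is not a $v_i$ either, since $ms'=v_2$ would force $n'=n$. Both are then marked with probability at most
\[
\frac X{s'^2}\cdot\frac2{C_0s}\le\frac4{C_0s'}.
\]
The sum over $s$ and $s'$ is $O(1/C_0)$. For large $C_0$, the total conditional probability of failure is at most $1/2$.
\end{proof}

\subsection*{c) Proof of Theorem~\ref{T1}(i)}

Lemma~\ref{dense}(i) gives
\begin{equation}\label{Nupper}
N(x,y)\ll x\log y/\log x,
\end{equation}
so we may assume that $y$ is large. Among the $n\le x$ with $E(n)\le y$, we discard four classes.
\begin{enumerate}
\item Those with $n\le x/\log y$. By Lemma~\ref{dense}(i), there are $O(x/\log x)$ of them.
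\item Those divisible by a square $s^2$ with $s>\log y$. Here $n/s^2$ is $ys^2$-dense, so their number is $\ll\sqrt x+\sum_{s>\log y}x\log(ys)/(s^2\log x)\ll x/\log x$.
\item Those with at most one distinct prime factor above $3H$. There are $O(x/\log x)$ of them.
\item Those that are $C$-critical, for a large absolute constant $C$. By Lemma~\ref{critical}, there are $O(\Delta)$ of them.
\end{enumerate}

Let $n$ be one of the remaining integers. Let $p$ be its least prime factor above $3H$, with $p^\nu\,\|\,n$, and let $d$ be $p^{\nu-1}$ times the $3H$-smooth part of $n$. Then $d$ is a prefix of $n$. The largest square dividing $n$ is $\gg d$, so $d\le C_1\log^2y$ for an absolute $C_1$. Moreover $n/d$ is admissible for $x/(2^id)$, for some $i\ge0$ with $2^i\le\log y$.

There are at most $\frac12\log^3y$ pairs of integers $(d,i)$ in these ranges. Choose one uniformly at random and put $\Cc=d\,\Cc(x/(2^id))$. By Proposition~\ref{random},
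\[
\mathbb P(n\in\Cc)\ge\frac1{E^+(n)\log^3y},\quad\text{where}\quad E^+(n)=\prod_{j}\max\Big(1,\frac{L_jq_j}{n_{j-1}}\Big),\quad L_j=\log^6(yn_j).
\]

We claim that $E^+(n)\le y/\log^4y$. If not, let $n_j=aq$, with $q=q_j$, be the first prefix for which this fails. Then $q>a/L_j$. Also $q\le ay$, so $\log L_j\ll\log\log ay$. Let $r$ be the number of $i\le j$ with $L_jq_i>n_{i-1}$. Lemma~\ref{gaps} gives $r\ll\log\log ay$, and
\[
\frac y{L_j^{\,r}\log^4y}<\frac{E^+(n_j)}{L_j^{\,r}}\le\frac{E(a)q}a\le E(n)\le y.
\]
So $n$ is $C$-critical, a contradiction.

Thus $\mathbb P(n\in\Cc)\ge(\log y)/y$, and $y$ independent copies of $\Cc$ all miss $n$ with probability at most $1/y$. By \eqref{Nupper}, some choice of the copies misses only $O(x/\log x)$ of the remaining integers. \qed

\section{Upper bound for $g(x,y)$}

All chains in this section are chains for the least common multiple relation.

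\subsection*{a) A functional inequality}

Let $M(x)$ be the supremum of $X^{-1}\sum_{n\in\Cc}E_X(n)$ over $1\le X\le x$ and over chains $\Cc$ of $\Rr_g^X$. It is nondecreasing and equals $1$ on $[1,2)$. By Lemma~\ref{comp}(i) and (iii), a component $\Oo$ with $b(\Oo)=b$ satisfies
\begin{equation}\label{weight}
\sum_{n\in\Oo}E_x(n)\le P^-(b)\,M(x/b).
\end{equation}

\begin{prop}\label{M}
For $x\ge3$ we have $\log M(x)\ll(\log\log x)^2$.
\end{prop}

\begin{proof}
For $b\in\B(x)$ we have $x/b<P^-(b)\le b$, so $x/b<\sqrt x$. All components of a chain but at most one have a predecessor $e$, and these predecessors are distinct. By \eqref{weight} and Lemma~\ref{comp}(ii),
\[
\sum_{n\in\Cc}E_x(n)\le|\A(x)|+M(\sqrt x)\Big(x+\sum_{e\le x}\frac xe\Big).
\]
Hence $M(x)\le(3+\log x)M(\sqrt x)$ for $x\ge1$. Iterate this $O(\log\log x)$ times.
\end{proof}

\subsection*{b) Components with $P^-(b)$ large}

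From now on $y$ is large, $y$ chains of $\Rr_g^x$ are given, and $W=\min(x,\exp(\log^2y))$.

\begin{lemma}\label{large}
The components with $P^-(b)>W$ contain $O(x/\log x)$ distinct integers in all.
\end{lemma}

\begin{proof}
We may assume $W<x$, that is, $\log^2y<\log x$. Consider a set of $O(Q)$ elements $b$ of $\B(x)$ with $x/b\le2u$, where $u\ge1$. Suppose that $b$ carries $k_b$ components of our chains, with $\sum k_b\ll T$. By \eqref{order} and the concavity of the logarithm, the number of integers in these components is
\begin{equation}\label{concave}
\ll\frac u{\log2u}\sum_b\log(1+k_b)\ll\frac{uQ}{\log2u}\log\Big(1+\frac TQ\Big).
\end{equation}
Below, $P$ runs over powers of $2$.

First take the primes $b\in(P,2P]$, where $\sqrt x/2<P<x$. We can choose $u=x/P$, $Q=P/\log x$ and, by Lemma~\ref{comp}(ii), $T=yx/P$. Splitting the sum at $P=x^{2/3}$, we bound the total by
\[
\frac x{\log x}\sum_P\frac{\log(1+yx\log x/P^2)}{\log(2x/P)}\ll\frac x{\log x}\Big(\frac{\log^2(y\log x)}{\log x}+\frac{y\log x}{x^{1/3}}\Big)\ll\frac x{\log x}.
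\]

Now take the composite $b$ with $P<P^-(b)\le2P$ and $u\le x/b<2u$, where $u$ is a power of $2$. If there are any, then $u<2P$ and $uP^2\le x$, so $uP\le2x^{2/3}$. Their proper divisors lie in the set
\[
\{d\in\A(x):d\le x/(uP),\ P^-(d)>P\}.
\]
By \eqref{small} this set has $O(x/(uP\log x))$ elements, $d=1$ included. Each $b$ is such a $d$ times a prime up to $2P$. By Lemma~\ref{comp}(ii), each predecessor is such a $d$ times an integer below $2u$. We can therefore choose
\[
Q=\frac x{u\log x\log P},\qquad T=\frac{yx}{P\log x}.
\]
We sum \eqref{concave}, treating $u\le\sqrt P$ and $u>\sqrt P$ separately. The total is
\begin{align*}
&\ll\frac x{\log x}\sum_{P>W/2}\ \sum_{u<2P}\frac{\log(1+yu\log P/P)}{\log2u\,\log P}\\
&\ll\frac x{\log x}\sum_{P>W/2}\Big(\frac y{\sqrt P}+\frac{\log^2(y\log P)}{\log^2P}\Big)\ll\frac x{\log x},
\end{align*}
because $\log W=\log^2y$.
\end{proof}

\subsection*{c) Proof of Theorem~\ref{T1}(ii)}

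For bounded $y$ the assertion follows from \eqref{order}. For large $y$, we set aside the integers of Lemma~\ref{large} and those of $\A(x)$. By \eqref{small}, these number $O(x/\log x)$. Every remaining component has $x/b<P^-(b)\le W$. By \eqref{weight}, Lemma~\ref{comp}(ii) and \eqref{small}, the sum of $E_x(n)$ over the remaining terms of one chain is at most
\[
M(W)\Big(W+\sum_{e\in\A(x)}\min\Big(W,\frac xe\Big)\Big)\ll M(W)\,\frac{x\log^2W}{\log x}.
\]
Put $Y=yM(W)\log^2W$. It follows that the $y$ chains contain only $O(x/\log x)$ integers with $E_x(n)>Y$. By Proposition~\ref{M}, $\log(Y/y)\ll(\log\log y)^2$.

It remains to count the $n\le x$ with $E_x(n)\le Y$ and $E(n)>y$. They lie in $\A(xY)$, so by \eqref{small} only $O(x/\log x)$ of them are at most $x/\log y$. The others are $(Y\log y)$-dense, hence $y^2$-dense. For such an $n$, let $n_j=aq$, with $q=q_j$, be the first prefix with $E(n_j)>y$. Then $q>a$. If $r$ is the number of $i\le j$ with $q_i>n_{i-1}$, then
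\[
y<E(a)q/a=E(n_j)\le E_x(n)(x/n)^r\le Y(\log y)^r.
\]
By Lemma~\ref{gaps}, $r\ll\log\log ay$. So $n$ is $C$-critical for an absolute $C$, and Lemma~\ref{critical} applies. \qed

\section{End of the proof of Theorems~\ref{T1} and~\ref{T2}}

Since $f(x,y)\le g(x,y)$, the last assertions of Theorem~\ref{T1} follow from (i) and (ii). For Theorem~\ref{T2} we have to estimate $N(x,y)$.

\subsection*{a) The case $\log y\asymp\log x$}

Let $n$ be uniform on $[1,x]$. List the numbers $\log p/\log x$, for its prime factors $p$, in decreasing order and with multiplicity. By Billingsley's theorem \cite{Bil}, the first $J$ of them converge in law to $(V_1,\dots,V_J)$. The other prime factors contribute to $\log E(n)/\log x$ at most $1$ minus the sum of these $J$ numbers. Since $\sum V_j=1$ almost surely, both $\log E(n)/\log x$ and $\log E(n)/\log n$ converge in law to $Z$.

If $y$ is large and $y<E(n)\le y\exp((\log\log y)^2)$, the first prefix with $E(n_j)>y$ shows that $n$ is $1$-critical. Applying Lemma~\ref{critical} repeatedly, we get
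\[
N(x,x^\beta)-N(x,x^\alpha)\ll(\beta-\alpha+o(1))\,x\qquad(0<\alpha<\beta\le1).
\]
With \eqref{Nupper} and $E(n)\le n$, this shows that $Z$ has no atom. So $h$ is continuous, and uniformly in $y$,
\begin{equation}\label{macro}
N(x,y)=x\,h(\log y/\log x)+o(x)\qquad(x\to\infty).
\end{equation}

\subsection*{b) The case $\log y=o(\log x)$}

We show that if $y\to\infty$ and $\log y=o(\log x)$, then
\begin{equation}\label{micro}
N(x,y)\sim K\Xi,\qquad\text{where }\ \Xi=x\log y/\log x .
\end{equation}
As in the functional equations of \cite{Wei}, we cut an integer where the defining condition first fails. A $y$-dense $n$ with $E(n)>y$ is uniquely $aqb$, where $aq$ is the first prefix with $E(aq)>y$ and $q$ is its last prime. This gives
\begin{equation}\label{ident}
D(x,y,\tfrac32)-N(x,y)=\sum_{E(a)\le y}\ \sum_{ay/E(a)<q\le ay}D\Big(\frac x{aq},\,yaq,\,q-\frac12\Big).
\end{equation}
Every $q$ here exceeds $\max(a,y)$. By Lemma~\ref{dense}(ii), $D(x,y,\frac32)\sim\Xi\,e^{\gamma_0}/(e^{\gamma_0}-1)$.

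If $b=1$ and $n>x/\log x$, then $\sqrt{x/(y\log x)}<a<\sqrt x$. By \eqref{recip}, the integers with $b=1$ therefore number
\[
\ll\frac x{\log x}\Big(1+\frac{\log y\,\log(y\log x)}{\log x}\Big)=o(\Xi).
\]
Fix a large $A$. For $a>y^A$ we have $\sum_q1/q\ll\log y/\log a$. By Lemma~\ref{dense}(i) and \eqref{recip}, the integers with $b>1$ and $a>y^A$ number
\[
\ll\frac x{\log x}\sum_{\substack{a>y^A\\ a\ y\text{-dense}}}\frac{\log y}{a\log a}\ll\frac\Xi A.
\]
For $a\le y^A$, Lemma~\ref{dense}(ii) and Mertens' formula show that the number of $b>1$ is
\[
\frac{1+o(1)}{e^{\gamma_0}-1}\cdot\frac{x\log(ay)}{aq\log q\,\log x},
\]
uniformly in $a$ and $q$. Moreover
\[
\log(ay)\sum_{ay/E(a)<q\le ay}\frac1{q\log q}=\frac{\log E(a)}{\log(ay/E(a))}+O_A\Big(\frac1{\log y}\Big).
\]
Give each $a\in[2,y^A]$ the mass $1/(a\log y)$. By part a) and partial summation, the distribution of $(\log a/\log y,\ \log E(a)/\log a)$ converges weakly to the product of Lebesgue measure on $[0,A]$ and the law of $Z$. The summand below is a bounded function of this pair, continuous outside a null set. Hence
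\[
\frac1{\log y}\sum_{\substack{a\le y^A\\ E(a)\le y}}\frac1a\cdot\frac{\log E(a)}{\log(ay/E(a))}\longrightarrow\mathbb E\int_0^{\min(A,1/Z)}\frac{tZ\,dt}{1+t-tZ}.
\]
Insert these estimates in \eqref{ident}, let $A\to\infty$ and put $s=tZ$. This proves \eqref{micro}. The integral in the definition of $K$ lies in $[\frac12,1]$, which gives $1\le K<1.65$.

Letting $\log y/\log x$ tend to $0$ slowly enough in \eqref{macro} and \eqref{micro}, we obtain $h(\theta)\sim K\theta$. Since $h$ is nondecreasing, $h(\theta)\gg\theta$ on $(0,1]$. Any sequence of pairs $(x,y)$ with $y\to\infty$ has a subsequence on which $\log y/\log x$ converges. On it, \eqref{macro} or \eqref{micro} gives $N(x,y)\sim xh(\log y/\log x)$. As $\Delta=o(\Xi)$, Theorem~\ref{T2} follows from Theorem~\ref{T1}. \qed

\section{Lower bounds for $\phi(x)$ and $\gamma(x)$}

\subsection*{a) Blocks and segments}

For $p>\sqrt x$, the multiples of $p$ up to $x$ form a \emph{block} of \emph{type} $k=\lfloor x/p\rfloor$. For fixed $k$, the prime number theorem shows that there are
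\begin{equation}\label{blocks}
\Big(\frac1{k(k+1)}+o(1)\Big)\frac x{\log x}
\end{equation}
blocks of type $k$. We refer to $pj$ as the vertex $j$ of its block. In either graph, the block is a copy of the corresponding graph on $[1,k]$. An integer $e$ outside the block is adjacent to the vertex $j$ if and only if $e\mid j$ (for $\Rr_f$) or $[e,j]\le k$ (for $\Rr_g^x$).

Close each chain into a cycle through an extra vertex $0$. A \emph{segment} is a maximal run of terms in one block, and it has the type of that block. Its two \emph{connectors} are the terms on either side of it. They lie in $\{0,\dots,k\}$, and they are distinct unless both are $0$. In this section only types $k\le13$ are considered. Regard each segment of a chain as an edge between its connectors. The resulting multigraph has degrees at most $2$. Since the closed chain is a single cycle,
\begin{equation}\label{cycle}
\text{if some of the segments form a cycle, then there is no other segment.}
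\end{equation}

We shall weight the segments so that every chain has weight at most $1$. The number of chains in a cover is then at least the total weight of their segments.

A segment of type $k\le3$ is called \emph{short} and has weight $2^{-k}$. By \eqref{blocks}, the short segments of a cover weigh at least $(\frac{29}{96}+o(1))x/\log x$, since $\frac14+\frac1{24}+\frac1{96}=\frac{29}{96}$.

Let a chain have $s$ short segments, of types $k_1\le\dots\le k_s$. If the first $i$ form a forest, then $k_i\ge i$. If the short segments contain a cycle, then by \eqref{cycle} this cycle consists of all the segments. In that case $k_i\ge i$ for $i<s$ and $k_s\ge s-1$, so the chain has weight at most $1$. We may therefore assume that they form a forest. Then $s\le3$ and they weigh at most $1-2^{-s}$. \emph{We must check that the other segments weigh at most $2^{-s}$.} Call the connectors $0,\dots,5$ \emph{low}. Counted with multiplicity, the other segments have at most $12-2s$ low connectors.

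\subsection*{b) The graph $\Rr_f$}

A segment of type $4\le k\le13$ has weight $c/144$, where $c$ depends on its connectors:
\[
\begin{array}{c|cccccc}
\text{connectors}&\text{low, low}&\text{low},\,6&\text{low},\,7&\text{low},\,{\ge}8&7,\,\text{not low}&\text{others}\\\hline
c&6&3&2&1&1&0
\end{array}
\]
Equivalently, count $3$ for each low connector and $1$ for a connector $7$, and subtract $2$ if the segment joins a low connector to a connector $\ge7$. So $\sum c\le38-6s$, which is enough when $s\le2$.

For $s=3$ we need $\sum c\le18$. If this fails, then every low connector has degree $2$, the connector $7$ occurs, and no segment joins a low connector to one $\ge7$. The segments with a low connector then form a nonempty graph in which only the vertex $6$ can have degree $1$. This graph contains a cycle, and the cycle avoids $7$. That contradicts \eqref{cycle}.

Next we bound from below the sum of $c$ over the segments, taken from all the chains, that cover one block. A vertex with only one neighbour in its block must be an end of any segment containing it.
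\begin{itemize}
\item \emph{Type $4$: at least $6$.} All connectors are low.
\item \emph{Type $5$: at least $12$.} Deleting the vertex $1$ leaves three connected parts, so two segments are needed.
\item \emph{Type $6$: at least $6$.} Every segment has $c\ge3$. A single segment covering the block is $(5,1,4,2,6,3)$ or $(5,1,3,6,2,4)$, and both its connectors are low.
\item \emph{Type $7$: at least $4$.} As for type $5$, two segments are needed. Each has $c\ge1$, and one containing $5$ has $c\ge2$. A total of $3$ would need exactly two segments. One would be $(5,1,7)$. The other would run from the vertex $7$ to the vertex $6$ and contain $2$, $3$ and $4$. This is impossible: it begins with $7,1$, and $\{2,3,4,6\}$ induces the path $(4,2,6,3)$, which does not end at $6$.
\item \emph{Types $8$ and $9$: at least $2$.} A segment containing $5$ has a connector in $\{0,1,5\}$, and one containing $7$ has a connector in $\{0,1,7\}$. Each has $c\ge1$, and a segment containing both has $c\ge2$.
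\item \emph{Types $10$ to $13$: at least $1$}, because of the vertex $7$.
\end{itemize}
With \eqref{blocks}, this gives
\[
\liminf_{x\to\infty}\frac{\phi(x)}{x/\log x}\ge\frac{29}{96}+\frac1{144}\Big(\frac6{20}+\frac{12}{30}+\frac6{42}+\frac4{56}+\frac2{40}+\frac1{35}\Big)=\frac{6229}{20160}.
\]

\subsection*{c) The graph $\Rr_g^x$}

Now a segment that is not short has weight $c/40$. In types $4$ and $5$, put $c=2$ if it contains the vertex $3$, and $c=1$ otherwise. In types $6$ to $9$, put $c=1$ if it contains the vertex $5$. In all other cases put $c=0$. A segment with $c=2$ has a connector in $\{0,1,3\}$. A segment of type $6$ to $9$ with $c=1$ has a connector in $\{0,1,5\}$. Every segment thus has at least $c$ low connectors. So $\sum c\le12-2s$, which is enough when $s\le2$.

For $s=3$ we need $\sum c\le5$. If $\sum c=6$, then every low connector has degree $2$, and every segment that is not short has exactly $c$ low connectors. The two segments at the connector $4$ must then have $c=2$, so they join $4$ to $\{0,1,3\}$. The three short segments form a spanning tree on $\{0,1,2,3\}$. We obtain a cycle avoiding $5$, which contradicts \eqref{cycle}.

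The sum of $c$ over the segments covering a block is at least $2$ in type $4$. It is at least $3$ in type $5$, where two segments are again needed, and at least $1$ in types $6$ to $9$. Therefore
\[
\liminf_{x\to\infty}\frac{\gamma(x)}{x/\log x}\ge\frac{29}{96}+\frac1{40}\Big(\frac2{20}+\frac3{30}+\frac1{15}\Big)=\frac{247}{800}.
\]

\section{Upper bounds for $\phi(x)$ and $\gamma(x)$}

Fix an odd integer $J\ge21$ and let $x\to\infty$.

\subsection*{a) Reduction to blocks of bounded type}

\begin{lemma}\label{tail}
The integers $n\le x$ with $P(n)\le x/J$ can be covered by $(2/J+o(1))x/\log x$ chains of $\Rr_f$.
\end{lemma}

\begin{proof}
Let $\mathcal V$ consist of the integers up to $x^{2/3}$ and the primes up to $x/J$. Cover $\mathcal V$ and the squares by one-term chains. Every other $n$ is $ab$ with distinct $a,b\in\mathcal V$. Indeed, if $P(n)>x^{1/3}$ we take $a=P(n)$, and otherwise $n$ has a divisor $a$ in $(x^{1/3},x^{2/3}]$. Choose one such edge $\{a,b\}$ for each $n$. This defines a simple graph on $\mathcal V$. By a theorem of Lov\'asz \cite{Lov}, its edges split into at most $|\mathcal V|/2$ paths and cycles, hence into at most $|\mathcal V|$ paths. Inserting $ab$ in each edge $\{a,b\}$ turns these paths into chains.
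\end{proof}

It remains to cover the blocks of type at most $J$. We say that $(\mu+o(1))x/(2520\log x)$ objects have \emph{mass} $\mu$. The blocks of types $1,\dots,9$ have masses
\[
1260,\ 420,\ 210,\ 126,\ 84,\ 60,\ 45,\ 35,\ 28,
\]
and those of types $10$ to $13$ have total mass $72$.

\subsection*{b) The patterns}

A \emph{pattern} is a cyclic sequence of connectors, and its edges are the places where segments will be put. Let $\Pi$ be the sequence
\[
6,\ 7,\ 9,\ 11,\ \dots,\ J,\ J-1,\ J-3,\ \dots,\ 10,\ 8,
\]
and let $\overline\Pi$ be its reverse. The edges of $\Pi$ include $\{6,7\}$ and all $\{j,j+2\}$ with $7\le j\le J-2$. Take copies of the following patterns, with the masses shown.
\[
\begin{array}{l|cc}
\text{pattern}&\Rr_f&\Rr_g^x\\\hline
(0,1,2,3,4,5)&58&25.2\\
(0,1,2,3,4,5,\Pi)&63&58.8\\
(0,1,2,3,4,\Pi,5)&18&0\\
(0,1,2,3,4,\overline\Pi,5)&0&50.4\\\hline
\text{total }\tau&139&134.4
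\end{array}
\]
Take also the patterns $(0,1,2,3)$, $(0,1,2)$ and $(0,1)$, with respective masses
\[
\mu_3=\frac{210-\tau}2,\qquad\mu_2=\frac{420-\tau-\mu_3}2,\qquad\mu_1=\frac{1260-\tau-\mu_3-\mu_2}2 .
\]
The last pattern has two edges $\{0,1\}$. The total mass is $(6090+\tau)/8$, so the number of patterns is
\begin{equation}\label{total}
\Big(\frac{6090+\tau}{20160}+o(1)\Big)\frac x{\log x}.
\end{equation}
The constant here is $6229/20160$ for $\Rr_f$ and $247/800$ for $\Rr_g^x$. The edges available for types $k\ge4$ have the following masses.
\begin{equation}\label{supply}
\begin{array}{c|cccccccc}
&\{3,4\}&\{4,5\}&\{0,5\}&\{4,6\}&\{5,6\}&\{0,8\}&\{5,8\}&\text{each edge of }\Pi\\\hline
\Rr_f&139&121&76&18&63&63&18&81\\
\Rr_g^x&134.4&84&75.6&0&109.2&58.8&0&109.2
\end{array}
\end{equation}

\subsection*{c) The segments}

Write $e(j_1,\dots,j_r)e'$ for the segment $pj_1,\dots,pj_r$ with connectors $e$ and $e'$. Cover a block of type $1$ by $0(1)1$. Cover one of type $2$ by $1(1,2)2$ or $0(1,2)2$, and one of type $3$ by $2(2,1,3)3$ or $0(2,1,3)3$. The masses $\mu_i$ supply exactly the edges needed for these. Distribute the blocks of types $4$ to $13$ as follows.
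\[
\begin{array}{c|ll|cc}
\text{type}&\multicolumn{2}{c|}{\text{segments}}&\Rr_f&\Rr_g^x\\\hline
4&3(3,1,2,4)4&&126&126\\\hline
5&4(4,2,1,5)5&3(3,1,2,4)4&13&8.4\\
5&4(4,2,1,5)5&5(5,1,3)0&71&75.6\\\hline
6&5(5,1,3,6,2,4)4&&37&0\\
6&5(5,1,3,6,2,4)0&&5&0\\
6&4(4,2,1,3,6)6&5(5,1,6)6&18&0\\
6&5(5,1,4,2,6,3)6&&0&60\\\hline
7&5(5,1,3,6)6&6(6,2,4,1,7)7&45&45\\\hline
8&0(5,1,3,6,2,4,8)8&6(6,1,7)7&35&30.8\\
8&5(5,1,3,6)6&6(6,2,4,8,1,7)7&0&4.2\\\hline
9&0(5,1,9,3,6,2,4,8)8&6(6,1,7)7&1&28\\
9&0(5,1,9,3,6,2,4,8)8&7(7,1,9)9&9&0\\
9&5(5,1,9,3,6,2,4,8)8&7(7,1,9)9&18&0\\\hline
10\text{--}13&7(7,1,2,6,3,9)9&&54&72\\
10\text{--}13&0(7,1,9,3,6,2,8)8&&18&0
\end{array}
\]
The only step here that is not an edge of $\Rr_f$ joins $3p$ to $6$, in the last line for type $6$. It is an edge of $\Rr_g^x$.

A block of type $10\le k\le13$ also receives $8(8,4,1,5,10)10$, with $12$ inserted between $4$ and $1$ when $k\ge12$. It further receives $9(9,1,11)11$ when $k\ge11$, and $11(11,1,13)13$ when $k=13$. Every block of type at most $13$ is now covered.

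A block of type $14\le k\le J$ receives one segment with connectors $j$ and $j+2$ for each $j$ with $\max(9,k/2)<j\le k-2$.
\begin{itemize}
\item If $k\le19$, we use $10(10,5,1,9,3,6,12)12$ and $12(12,4,8,2,1,7,14)14$. For the other $j$ we use the three vertices $j,1,j+2$.
\item If $k\ge20$, the segment descends from $j$ to its odd part by halving, passes through $1$, and ascends from the odd part of $j+2$ to $j+2$ by doubling. The two odd parts are different, and $1$ is written only once. Every integer in $(k/2,k]$ is an end of such a segment, so the block is covered.
\end{itemize}

No edge is needed in greater mass than \eqref{supply} provides. For the edges in the table of segments, this is seen by adding up the entries. The edges $\{8,10\}$ and $\{9,11\}$ serve only types $10$ to $13$, of mass $72$. The edge $\{10,12\}$ serves only types $14$ to $19$, of mass $54$. For $j\ge11$, the edge $\{j,j+2\}$ serves only types $j+2\le k<2j$, of mass
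\[
2520\Big(\frac1{j+2}-\frac1{2j}\Big)\le2520\Big(\frac1{13}-\frac1{22}\Big)<81 .
\]

\subsection*{d) End of the proof of Theorem~\ref{T3}}

Set aside $o(x/\log x)$ blocks so that, for each pair of connectors, there are at least as many edges as segments. For each pair independently, assign the segments to the edges by a uniformly random injection. Two given segments of one block land in the same copy of a pattern with probability $O(\log x/x)$. For some assignment, therefore, this happens to only $O_J(1)$ blocks. Set these blocks aside too, and remove their segments.

In each edge $\{i,j\}$ with $i,j\ge1$ that has no segment, insert the integer $ijr$. Here $r>J$ is a prime bounded in terms of $J$, with different primes for different edges of a pattern. Then delete the vertex $0$. Each copy of a pattern has become a chain.

The blocks set aside are covered by $o(x/\log x)$ one-term chains. By \eqref{total} and Lemma~\ref{tail}, all the integers up to $x$ are covered by at most
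\[
\Big(\frac{6090+\tau}{20160}+\frac2J+o(1)\Big)\frac x{\log x}
\]
chains. Since $J$ is arbitrarily large, this matches the lower bounds of Section~7. \qed

\end{document}
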